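\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amsthm,bm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{frontmatter}

\title{The chandelier rule: a complete set of linear line-removal identities for massless multi-loop propagators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The triangle and diamond rules remove a line from a Feynman diagram with a single integration by parts (IBP) identity. We extend them to the chandelier rule, in which the bottom vertex of the diamond may be replaced by an arbitrary massless subgraph and, for massless propagators, the external leg may be one of the lines whose power is raised. The rule admits arbitrary numerators, and its recursion is summed in closed form with at most simple poles in $\epsilon$. We prove that it is complete: for a massless propagator diagram with any number of loops, every identity that comes from a linear vector field and creates no irreducible numerators is a linear combination of chandelier identities. The rule reduces a five-loop topology without triangles or diamonds, as well as the only four-loop non-master topology for which Forcer needs a hand-made scheme.
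\end{abstract}

\begin{keyword}
Feynman integrals \sep integration by parts \sep parametric reduction
\end{keyword}

\end{frontmatter}

\section{Introduction}

Integration by parts (IBP) identities~\cite{CT,T81} are the standard means of expressing multi-loop integrals in $D=4-2\epsilon$ dimensions through simpler ones. The cheapest reductions repeat one identity, read off from a subgraph, until a line disappears. The oldest example is the triangle rule, which Ruijl, Ueda and Vermaseren extended to the \emph{diamond rule}~\cite{diamond}. In a diamond, a top and a bottom vertex are connected by paths of two lines, with momenta $k_i+p_i$ and $k_i$ and powers $a_i$ and $b_i$, and possibly by single lines. A line with momentum $p_i$ and power $c_i$ is attached to the middle of each path. The integral $F$ then obeys
\begin{equation}
E\,F=\sum_i a_i\,\bm A_i^+(\bm B_i^- -\bm C_i^-)\,F ,
\label{eq:diamond}
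\end{equation}
where the bold operators shift the corresponding powers by one, and $E$ is linear in $D$ and the powers. Both recursions have been summed explicitly~\cite{T83,diamond}, which keeps higher poles in $\epsilon$ out of the coefficients.

The authors of Ref.~\cite{diamond} found no other structure reducible by one identity at four or five loops, and left open whether any exists. Their program Forcer~\cite{forcer} uses hand-guided schemes for 21 topologies. The hardest of these to construct was the scheme for the four-loop topology \texttt{bubu}, although it contains no master integral. Symbolic rules can also be found by algorithms that treat one integral family at a time~\cite{litered,smith,seedless,feng}. Closest to our subject is the recent work of Chen~\cite{chen}, who tests individual four-loop sectors for reducibility by looking for vector fields at most linear in the Feynman parameters. To our knowledge, the graphs that admit such identities have not been classified.

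Here we present the \emph{chandelier rule}. It 1) contains the triangle and diamond rules and applies to infinitely many topologies that have neither substructure, 2) allows arbitrary numerators, 3) can be summed in closed form, and 4) generates all linear identities of massless propagator diagrams that are free of irreducible numerators. As in Ref.~\cite{diamond}, to reduce a diagram means to remove one line. The resulting diagrams may need other methods.

Two ingredients have earlier origins. Gluing the legs of a propagator diagram goes back to Ref.~\cite{CT} (see also~\cite{BC}), and Baikov and Smirnov showed that propagator and vacuum recurrences are equivalent~\cite{BS}. The two-loop case of our glued identity is known and is usually attributed to Larin (see~\cite{grozin}). Furthermore, the centred graphs of Section~\ref{sec:rule} are a momentum-space analogue of the graphs with a `fat nexus' of Denham, Pol, Schulze and Walther~\cite{DPSW}. Following Ref.~\cite{MSW}, they gave this as a sufficient condition for a torus action on the hypersurface of the dual graph polynomial.

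We derive the rule in Section~\ref{sec:rule} and sum it in Section~\ref{sec:sum}. Completeness is proved in Section~\ref{sec:complete}. Section~\ref{sec:examples} contains applications, and Section~\ref{sec:conclusion} discusses the limits of the results.

\section{Chandelier rule}
\label{sec:rule}

Let $M$ be the vector space spanned by the loop momenta and the independent external momenta. A line $e$ has momentum $q_e\in M$, mass $m_e$ and power $n_e$. The only linear relations between the $q_e$ are those implied by momentum conservation at the vertices. A linear map $X$ of $M$ acts on functions of the momenta as the operator $\sum_i(Xr_i)\cdot\partial/\partial r_i$, where the $r_i$ form a basis of $M$. Thus $X(q^2)=2q\cdot Xq$, and for any integrand $\Phi$
\begin{equation}
\sum_i\frac{\partial}{\partial r_i}\cdot\bigl[(Xr_i)\,\Phi\bigr]=(D\tr X+X)\,\Phi .
\label{eq:div}
\end{equation}
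If $X$ annihilates the external momenta, the left-hand side integrates to zero. We call the resulting identity \emph{ordinary}.

A \emph{chandelier} is a colouring of the lines, external legs included, as upper (a non-empty set $A$), lower ($B$) and outer ($C$), such that
\begin{enumerate}
\item[(i)] every upper line $a$ has a lower \emph{partner} $b(a)$ and an outer partner $c(a)$ with $q_a=\pm q_{b(a)}\pm q_{c(a)}$;
\item[(ii)] there is a linear map $P$ of $M$ with $Pq_b=q_b$ for all $b\in B$ and $Pq_c=0$ for all $c\in C$.
\end{enumerate}
Different upper lines may share a partner. The map $P$ is a projector. We write $L_B=\tr P$ and $L_C=\tr(1-P)$ for the numbers of independent lower and outer momenta. Exchanging $B$ and $C$ replaces $P$ by $1-P$.

The basic examples are the \emph{centred} chandeliers. Choose a vertex $T$ and let the external legs be outer. Colour the lines that do not end on $T$ as lower or outer, in such a way that the two colours meet only at three-point vertices whose third line goes to $T$. These third lines are the upper lines. Every other line from $T$ takes the colour found at its far end. To verify (ii), assign to each lower line its own momentum, to each outer line zero, and to each upper line the momentum of its lower partner, continued to $T$. This assignment conserves momentum at all vertices other than $T$, and hence also at $T$. It therefore defines $P$.

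The lower lines thus form an arbitrary subgraph that hangs from $T$. If this subgraph is a single line we recover the triangle. If all its lines meet in one bottom vertex we recover the diamond.

Now take any chandelier with outer external legs, massless lower lines and $m_a=m_{c(a)}$. Consider
\begin{equation}
F=\int\Phi,\qquad \Phi=\frac{\mathcal N}{\prod_e(q_e^2+m_e^2)^{n_e}},
\end{equation}
where the integral is over all $L$ loop momenta. By writing $q=Pq+(1-P)q$, any polynomial numerator can be split into terms that are homogeneous of degree $N_B$ in the lower momenta and $N_C$ in the outer momenta. We take $\mathcal N$ to be such a term. Then $P\mathcal N=N_B\,\mathcal N$ and
\begin{equation}
P(q_b^2)=2q_b^2,\qquad P(q_c^2)=0,\qquad P(q_a^2)=q_a^2+q_{b(a)}^2-q_{c(a)}^2 .
\label{eq:P}
\end{equation}
Since $m_a=m_{c(a)}$, the last expression is a combination of three denominators. Eq.~\eqref{eq:div} with $X=P$ gives the chandelier rule
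\begin{equation}
E\,F=\sum_{a\in A}n_a\,\bm A_a^+\bigl(\bm B_{b(a)}^- -\bm C_{c(a)}^-\bigr)F ,
\label{eq:rule}
\end{equation}
with
\begin{equation}
E=L_BD+N_B-\sum_{a\in A}n_a-2\sum_{b\in B}n_b .
\label{eq:E}
\end{equation}

For a massless propagator diagram with external momentum $Q$, the condition on the legs can be dropped. Glue the two legs into a line with label $0$, and give it the power
\begin{equation}
n_0=\frac{(L+1)D+N_B+N_C}{2}-\sum_{e\neq0}n_e .
\label{eq:n0}
\end{equation}
Let $X$ be any linear map and put $u=XQ$. By covariance and power counting, $\int u^\mu\Phi$ is a constant times $Q^\mu(Q^2)^{n_0-D/2}$. Its divergence with respect to $Q$ is therefore $2n_0\int(u\cdot Q)\,\Phi/Q^2$. Integrating Eq.~\eqref{eq:div} over the loop momenta gives
\begin{equation}
\int\Bigl(D\tr X+X-n_0\frac{X(Q^2)}{Q^2}\Bigr)\Phi=0 .
\label{eq:glued}
\end{equation}
Line $0$ enters exactly like an internal line of power $n_0$. Hence Eqs.~\eqref{eq:rule} and~\eqref{eq:E} hold for every chandelier of the glued graph, also when line $0$ is an upper line. We set $Q^2=1$, so that $\bm A_0^+$ only records the change of $n_0$ dictated by Eq.~\eqref{eq:n0}. That equation also gives $E$ the form
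\begin{equation}
E=\frac{(L_B-L_C)D+N_B-N_C}{2}-\sum_{b\in B}n_b+\sum_{c\in C}n_c .
\label{eq:Esym}
\end{equation}

We take all powers to be integers plus multiples of $\epsilon$, and call a line \emph{removable} if it is internal and its power is a positive integer. Suppose that all partner lines are removable and that $E$ depends on $\epsilon$. Each use of Eq.~\eqref{eq:rule} lowers the sum of the partner powers by one and changes $E$ by $\pm1$. So $E$ never vanishes identically, and after finitely many steps every term has lost a line. When all internal powers are integers, $E$ always depends on $\epsilon$ if the legs are outer. If line $0$ is upper, it does so precisely when $L_B\neq L_C$.

\section{Summation rule}
\label{sec:sum}

The recursion can be summed as for the triangle and the diamond~\cite{T83,diamond}. We give a direct derivation, which includes the shared partners that were excluded in Ref.~\cite{diamond}.

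Let $F_{ij}$ be the integral reached by applying $\bm A_a^+\bm B^-_{b(a)}$ $i_a$ times and $\bm A_a^+\bm C^-_{c(a)}$ $j_a$ times, for each $a\in A$. Put $I=\sum_a i_a$ and $J=\sum_a j_a$. From here on, $E$ and $n_e$ refer to the initial integral $F=F_{00}$. We call $(i,j)$ \emph{interior} if all partner powers of $F_{ij}$ are positive. With $1_a$ a unit vector, the rule reads
\begin{equation}
(E+I-J)F_{ij}=\sum_a(n_a+i_a+j_a)\bigl(F_{i+1_a,j}-F_{i,j+1_a}\bigr).
\label{eq:lattice}
\end{equation}
Using $(x)_k=x(x+1)\cdots(x+k-1)$, define
\begin{equation}
g_{ij}=\frac{(-1)^J\,(I+J)!}{(E-J)_{I+J+1}}\prod_{a\in A}\frac{(n_a)_{i_a+j_a}}{i_a!\,j_a!},
\end{equation}
and $g_{ij}=0$ if an index is negative. Then $Eg_{00}=1$, and for $I+J>0$
\begin{equation}
\begin{split}
(n_a+i_a+j_a-1)\,g_{i-1_a,j}&=\frac{i_a(E+I)}{I+J}\,g_{ij},\\
-(n_a+i_a+j_a-1)\,g_{i,j-1_a}&=\frac{j_a(E-J)}{I+J}\,g_{ij}.
\end{split}
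\label{eq:ratios}
\end{equation}
Summed over $a$, the two right-hand sides add up to $(E+I-J)g_{ij}$.

Multiply Eq.~\eqref{eq:lattice} by $g_{ij}$ and sum over the interior points. All predecessors of an interior point are interior, so every interior integral cancels except $F$. What remains lies in the finite sets $\Omega_r$ of points where the partner $r$ has power zero and all other partners have positive power. Such a point is reached from the interior only by a step that lowers $r$, and the $i_a$ or $j_a$ of these steps add up to $n_r$. Eq.~\eqref{eq:ratios} then gives
\begin{equation}
F=\sum_r\sum_{(i,j)\in\Omega_r}
\frac{(-1)^J\,n_r\,(I+J-1)!}{(E-J+\delta_r)_{I+J}}
\Biggl[\prod_{a\in A}\frac{(n_a)_{i_a+j_a}}{i_a!\,j_a!}\Biggr]F_{ij},
\label{eq:sum}
\end{equation}
where $\delta_r=0$ for a lower partner and $\delta_r=1$ for an outer one.

The factors of $(E-J+\delta_r)_{I+J}$ differ by non-zero integers, so at most one of them vanishes at $\epsilon=0$. Every coefficient in Eq.~\eqref{eq:sum} therefore has at most a simple pole.

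\section{Completeness}
\label{sec:complete}

Let $G$ be the glued graph of a massless propagator diagram. A \emph{cut} is the set of lines between the two sides of a partition of the vertices. The lines of a two-line cut carry the same momentum and can be merged, while a one-line cut, a self-loop or a cut vertex gives a scaleless factor. We may thus assume that $G$ has none of these. Two different three-line cuts (\emph{three-cuts}) then share at most one line, because their symmetric difference is again a cut.

The identity~\eqref{eq:glued} contains the terms $X(q_e^2)\,\Phi/q_e^2$. If $X(q_e^2)$ involves an irreducible numerator, a power is raised while none is lowered. For a rule of the triangle type we therefore require that $X$ \emph{closes}:
\begin{equation}
X(q_e^2)=\sum_f R_{ef}\,q_f^2\qquad\text{for all lines $e$ of $G$}.
\label{eq:close}
\end{equation}
We shall see that $R$ is unique. For $\mathcal N=1$ the identity becomes
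\begin{equation}
\chi_X F=\sum_{e\neq f}R_{ef}\,n_e\,\bm e^+\bm f^-F,\qquad
\chi_X=D\tr X-\sum_eR_{ee}\,n_e .
\label{eq:general}
\end{equation}
We say that $X$ has an \emph{arrow} $e\to f$ if $e\neq f$ and $R_{ef}\neq0$. By Eq.~\eqref{eq:P}, the arrows of a chandelier run from each upper line to its two partners.

\begin{theorem}
Every map $X$ that closes can be written as
\begin{equation}
X=\gamma_0\,1+\sum_k\gamma_kP_k ,
\label{eq:theorem}
\end{equation}
where each $P_k$ is the projector of a chandelier whose arrows are all arrows of $X$. If $G$ has no parallel lines and every three-cut surrounds a single vertex, the chandeliers can be taken to be centred.
\end{theorem}

\subsection{Form of the arrows}

A unit flow around a cycle $z$ gives each momentum a numerical value, with $q_e(z)\in\{0,\pm1\}$. A momentum that vanishes on all cycles is zero.

\begin{lemma}
\label{lem:cycles}
In a connected graph without cuts of one or two lines, weights $w_f$ that add up to zero along every cycle are all zero.
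\end{lemma}

\begin{proof}
By Menger's theorem, the ends of $f$ are joined by two paths $\pi_1$, $\pi_2$ that avoid $f$ and have no line in common. Their union decomposes into cycles. Hence $2w_f=w(f\cup\pi_1)+w(f\cup\pi_2)-w(\pi_1\cup\pi_2)=0$.
\end{proof}

Evaluating $\sum_f w_fq_f^2=0$ on cycles now shows that the $q_f^2$ are linearly independent, so $R$ is unique. Evaluating Eq.~\eqref{eq:close} gives
\begin{equation}
\sum_{f\in z}R_{ef}=0\qquad\text{for every cycle $z$ of $G-e$}.
\label{eq:cyc}
\end{equation}
The two-line cuts of $G-e$ are the pairs $\{f,g\}$ that form a three-cut with $e$. These pairs are disjoint, and a cycle of $G-e$ contains both lines of a pair or neither. Contract $g$ in each pair and give $f$ the weight $R_{ef}+R_{eg}$. Lemma~\ref{lem:cycles} applies to the contracted graph. It shows that $R_{ef}=-R_{eg}$ on each pair, and that $R_{ef}=0$ for all other $f\neq e$. So arrows come in pairs, from one line of a three-cut to the other two.

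Orient each pair so that $q_e=q_f+q_g$. Then $q_f^2-q_g^2=q_e\cdot(q_f-q_g)$, and
\begin{equation}
\sum_fR_{ef}\,q_f^2=q_e\cdot y_e,\qquad
y_e=R_{ee}\,q_e+\sum_{\{f,g\}}R_{ef}\,(q_f-q_g).
\label{eq:y}
\end{equation}
Comparison with Eq.~\eqref{eq:close} gives $2Xq_e=y_e$.

\subsection{Proof of the theorem}

\begin{lemma}
\label{lem:main}
If $X$ closes, each of its arrows belongs to a chandelier whose arrows are all arrows of $X$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices.

\emph{Case 1: every three-cut surrounds a single vertex.} The given arrow $e\to f$ lies in the cut $\{e,f,g\}$ around a three-point vertex $v$. Let $T$ be the other end of $e$. If $f$ or $g$ is parallel to $e$, make that line lower, $e$ upper and all other lines outer. This is a chandelier, with $P$ sending the lower momentum around the two-line cycle, and its arrows are $e\to f$ and $e\to g$.

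Otherwise $v$ is a \emph{middle vertex}, by which we mean a three-point vertex joined to $T$ by exactly one line. For each middle vertex $w$, call this line $e_w$ and the other two $f_w$ and $g_w$, and put $\rho_w=R_{e_wf_w}$. In particular $\rho_v\neq0$. Orient the lines at $T$ outwards. Their momenta add up to zero, and hence so do their vectors $y$. Evaluate this relation on a cycle $z$ of $G-T$. Every momentum at $T$ vanishes on $z$, and so does every momentum at a three-point vertex with two lines to $T$. By Eq.~\eqref{eq:y}, what remains is
\begin{equation}
\sum_{\text{middle }w\in z}\pm\rho_w=0 ,
\end{equation}
with the plus sign if $z$ leaves $w$ along $f_w$.

This is Kirchhoff's voltage law for a network with the lines of $G-T$ as ideal wires and the middle vertices as batteries. So there is a potential $\lambda$ on the lines of $G-T$ with $\lambda(f_w)-\lambda(g_w)=\rho_w$ at the middle vertices, and with equal values on lines that meet at any other vertex. Colour a line of $G-T$ lower if its potential equals $\lambda(f_v)$, and outer otherwise. The colours meet only at middle vertices with $\rho_w\neq0$, and they do meet at $v$. This defines a centred chandelier with the required arrows.

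\emph{Case 2: some three-cut $s$ has at least two vertices on each of its sides $S_1$ and $S_2$.} Call a line \emph{inner} if both its ends are on the same side. A side cannot be divided into two parts joined by at most one line, since one part would then have fewer than three outgoing lines. So each side is connected, and each inner line lies on a cycle within its side.

Let $G_1$ be $G$ with $S_2$ shrunk to a point, and $G_2$ be $G$ with $S_1$ shrunk to a point. Both are smaller than $G$ and satisfy our assumptions. Their momentum spaces $M_1$ and $M_2$ are subspaces that together span $M$. Counting loops shows that $M_1\cap M_2$ is the plane $\Pi$ spanned by the momenta of $s$.

A cut meets a cycle in an even number of lines. A three-cut that contains an inner line of one side therefore contains at least two, and so none of the other side. Thus every three-cut is a cut of $G_1$ or of $G_2$. By Eq.~\eqref{eq:y}, $X$ maps the span $W_i$ of the inner momenta of $S_i$ into $M_i$.

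We shall use the following extension. If a chandelier of $G_1$ has no upper line in $s$, then by (ii) all three lines of $s$ have the same colour. Giving all of $G_2$ this colour yields a chandelier of $G$ with the same arrows.

\emph{Case 2a: on both sides, the lines of $s$ end on three different vertices.} Then $s$ contains no cycle of $G_i$, so $W_i=M_i$. Hence $X$ preserves $M_1$, $M_2$ and $\Pi$. The three squares of $s$ span all scalar products of momenta in $\Pi$, so arrows that start in $s$ end in $s$. It follows that $X$ closes on both $G_i$, and that each arrow lies in one of them. Say the given arrow lies in $G_1$. Induction provides a chandelier of $G_1$ that contains it.

If this chandelier has no upper line in $s$, extend it as above. If $a\in s$ is upper, then $s=\{a,b(a),c(a)\}$. Apply the induction hypothesis to the arrow $a\to b(a)$ in $G_2$. After exchanging $B$ and $C$ in $G_2$ if necessary, the two colourings agree on $s$. Their projectors then agree on $\Pi$ and combine into a projector on $M$.

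\emph{Case 2b: two lines $h,h'$ of $s$ end on the same vertex $w$, say in $S_1$.} The third line $t$ ends elsewhere in $S_1$, since $w$ is not a cut vertex. Momentum conservation for the set $S_1\setminus\{w\}$ shows that $q_t\in W_1$. The lines $h$ and $h'$ form a cycle of $G_1$. Hence $q_h\notin W_1$, and $s$ is the only three-cut of $G_1$ that contains $h$ or $h'$. By Eq.~\eqref{eq:y}, $X$ then preserves both $W_1$ and $M_2$. These spaces span $M$ and intersect in the multiples of $q_t$. So $q_t$ is an eigenvector, no arrow starts at $t$, and $X$ closes on $G_2$.

If the given arrow starts in $G_2$, take a chandelier of $G_2$ by induction and give the inner lines of $S_1$ the colour of $t$. Otherwise, define a map of $M_1$ that equals $X$ on $W_1$ and multiplies $\Pi$ by the eigenvalue of $q_t$. It closes on $G_1$, and its arrows are the arrows of $X$ that start at inner lines of $S_1$. The chandelier of $G_1$ obtained by induction has no upper line in $s$, so it extends to $G$.
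\end{proof}

To prove the theorem, choose an arrow of $X$ and a projector $P$ from Lemma~\ref{lem:main}. Subtracting a suitable multiple of $P$ removes this arrow and creates no new ones. After finitely many steps no arrow is left, and every $q_e$ is an eigenvector. Any two lines at a vertex lie on a common cycle. Applying the map to momentum conservation at that vertex, and evaluating on the cycle, shows that their eigenvalues are equal. The remainder is thus a multiple of the identity. The last sentence of the theorem follows from Case 1.\hfill$\qed$

\subsection{Consequences for reductions}

The coefficient $\chi_X$ is linear in $X$. It equals $E$ for a chandelier, and it vanishes for $X=1$ by Eq.~\eqref{eq:n0}. Hence $\chi_X=\sum_k\gamma_kE_k$.

Suppose that the identity~\eqref{eq:general} lowers only removable lines. Then so does each $P_k$. If the identity can be solved for $F$, that is if $\chi_X\neq0$, one of the chandelier identities can be solved for $F$ as well. This remains true if the entries of $X$ depend on $D$ and on the powers. If the entries are numbers and $\chi_X$ depends on $\epsilon$, some $E_k$ does too, and Eq.~\eqref{eq:sum} reduces every integral of the topology, with any numerator. The recursion of $X$ itself need not terminate.

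For graphs as in the last sentence of the theorem, the search requires no algebra. For each vertex $T$, delete $T$ and split in two every three-point neighbour whose other lines are both removable. A chandelier with removable partners exists if and only if the result is disconnected for some $T$. One then reads off $E$ from Eq.~\eqref{eq:Esym}.

The theorem also covers ordinary identities of massless diagrams with more legs, provided that they close identically in the external invariants. Join the legs in an extra vertex. No arrow starts at a leg, so no leg is upper in any $P_k$. Overall momentum conservation is the only relation between the legs, so they all have the same colour, which we can take to be outer.

\subsection{Feynman parameters}

Identities can also be generated in parameter space~\cite{LP,BBKP,chen}. We show that linear vector fields give nothing new there. Let $\mathcal U=\sum_H\prod_{h\notin H}\alpha_h$, where $H$ runs over the spanning trees of $G$. At $\alpha_0=1$ this is the sum of the two Symanzik polynomials of the propagator diagram. Take a vector field with coefficients of degree at most one that maps this sum to a multiple of itself. On restoring $\alpha_0$ it becomes a solution of
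\begin{equation}
\sum_{e,f}R_{ef}\,\alpha_e\frac{\partial\,\mathcal U}{\partial\alpha_f}=\kappa\,\mathcal U .
\label{eq:param}
\end{equation}

The monomials of $\partial\,\mathcal U/\partial\alpha_f$ are $\prod_{h\notin K}\alpha_h$, where $K$ is a connected spanning subgraph with exactly one cycle and $f$ lies on that cycle. The terms of Eq.~\eqref{eq:param} that contain $\alpha_e^2$ come from $K\not\ni e$. They give Eq.~\eqref{eq:cyc}, and hence Eq.~\eqref{eq:y}. The terms without squares come from $K=H\cup e$. If $z_e$ is the cycle of $H\cup e$, traversed along $e$, they give
\begin{equation}
\kappa=\sum_{e\notin H}\sum_{f\in z_e}R_{ef}=\sum_{e\notin H}y_e(z_e)
\qquad\text{for every $H$}.
\label{eq:tree}
\end{equation}

Fix a vertex $T$, orient its lines outwards, and choose a rooted spanning tree $H'$ of $G-T$. Let $\pi_e$ be the unit flow that leaves $T$ along $e$ and follows $H'$ to the root. For two lines $e_1,e_2$ at $T$, take the difference of Eq.~\eqref{eq:tree} for the trees $H'\cup e_1$ and $H'\cup e_2$. Lines away from $T$ drop out. Lines at $T$ have $z_e=\pi_e-\pi_{e_1}$ and $z_e=\pi_e-\pi_{e_2}$, respectively. So $\sum_{e\ni T}y_e$ vanishes on $\pi_{e_1}-\pi_{e_2}$.

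Every cycle through $T$ has this form for some $H'$. Every other cycle is a difference of two cycles through $T$, because $G$ has no cut vertex. The $y_e$ therefore obey momentum conservation, and $Xq_e=y_e/2$ defines a linear map. It closes with the matrix $R$, so the theorem applies to it.

\section{Examples}
\label{sec:examples}

The one-loop propagator $G(b,c)$ provides a check of the glued rule. With line $0$ as the upper line, Eq.~\eqref{eq:rule} reads
\begin{equation}
(c-b)\,G(b,c)=(D-b-c)\bigl[G(b-1,c)-G(b,c-1)\bigr].
\end{equation}
This agrees with the known result $G(b,c)\propto\phi(b)\phi(c)\phi(D-b-c)$, where $\phi(n)=\Gamma(D/2-n)/\Gamma(n)$.

For a five-loop example, take the eight-cycle $v_1x_1v_2y_2v_4x_2v_3y_1$, add the line $x_1x_2$, and join each $v_i$ to a ninth vertex $T$. The momentum $Q$ enters at $y_1$ and leaves at $y_2$. The thirteen lines form a centred chandelier:
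\begin{center}
\begin{tabular}{llll}
 & lines & momenta & powers\\ \hline
upper & $v_iT$ & $k_i+p_i$ & $a_i$\\
lower & $x_1v_1,\ x_1v_2,\ x_2v_3,\ x_2v_4$ & $k_1,\dots,k_4$ & $b_1,\dots,b_4$\\
lower & $x_2x_1$ & $k_1+k_2$ & $b_5$\\
outer & $y_1v_1,\ y_2v_2,\ y_1v_3,\ y_2v_4$ & $p_1,\dots,p_4$ & $c_1,\dots,c_4$
\end{tabular}
\end{center}
Here $\sum_ik_i=0$, $p_3=Q-p_1$ and $p_4=-Q-p_2$. The ordinary identity
\begin{equation}
\Bigl[3D+N_B-\sum_{i=1}^4a_i-2\sum_{i=1}^5b_i\Bigr]F=\sum_{i=1}^4a_i\,\bm A_i^+(\bm B_i^- -\bm C_i^-)F
\end{equation}
removes one of eight lines. The graph has no cycle of length three, and no two vertices have three common neighbours, so it contains neither a triangle nor a diamond. It is a five-loop structure of the kind that was not found in Ref.~\cite{diamond}.

Such examples exist at arbitrarily high order. Take a lower polygon $x_1\dots x_n$ and an outer polygon $y_1\dots y_n$ with $n\geq4$, join $v_i$ to $x_i$, $y_i$ and $T$, and open one side of the outer polygon. This gives a reducible $(2n-1)$-loop propagator, again without triangles or diamonds.

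At four loops, join each of $v_1,v_2,v_3$ to each of $T,x,y$, add the line $Ty$, and let $v_1T$ be line $0$. The lower lines $xv_i$ carry $k_i$, with $k_1+k_2+k_3=0$. The outer lines $yv_i$ carry $p_i$, and the outer line $Ty$ carries $p_1+p_2+p_3$. The upper lines carry $k_i+p_i$, with $k_1+p_1=Q$. Since $L_B=2$ and $L_C=3$, Eq.~\eqref{eq:Esym} gives $E=-D/2+\text{integer}$. Eq.~\eqref{eq:sum} therefore reduces this nine-line topology for all positive integer powers and all numerators. For unit powers and $\mathcal N=1$ one step suffices:
\begin{equation}
\Bigl(1-\frac D2\Bigr)F=\Bigl[\Bigl(\frac{5D}{2}-9\Bigr)(\bm B_1^- -\bm C_1^-)+\sum_{i=2}^3\bm A_i^+(\bm B_i^- -\bm C_i^-)\Bigr]F .
\end{equation}

No ordinary identity of the form~\eqref{eq:general} can do this. It would have no arrow from or to line $0$, so in the test of Section~\ref{sec:complete} the vertex $v_1$ could not be split. The graph then stays connected for every choice of centre. In particular, neither the triangle nor the diamond rule applies. There is also no one-loop insertion and no line between the external vertices, so none of the generic rules of Forcer applies. This identifies the diagram as \texttt{bubu}, the only four-loop non-master topology with a custom scheme in Ref.~\cite{forcer}. The single formula~\eqref{eq:sum} can replace that scheme.

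If the line $Ty$ is omitted we obtain the three-loop non-planar topology. Now $L_B=L_C=2$, and $E$ vanishes for unit powers, as it must for a master integral.

Non-integer powers are allowed on all lines other than the partners. Take the wheel with hub $T$ and rim $v_1v_2v_3v_4$, opened at the spoke $Tv_1$, with power $1+\epsilon$ on $v_3v_4$. Both ordinary triangle rules would have to remove this line. The chandelier with the single lower line $v_1v_2$ and the upper lines $Tv_1$ and $Tv_2$ has $E=3\epsilon+\text{integer}$, and it removes one of the other three rim lines.

\section{Conclusion and discussion}
\label{sec:conclusion}

The chandelier rule removes a line from a strictly larger class of diagrams than the diamond rule. It keeps the two practical merits of that rule: numerators enter only through a constant, and the summed recursion has at most simple poles. For massless propagators at any loop order, it generates every linear identity that creates no irreducible numerators, in momentum space as well as in Feynman parameters.

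The theorem is not a criterion for master integrals. Ref.~\cite{forcer} lists a reducible two-loop topology with two non-integer lines to which the triangle rule does not apply. Its glued graph is the tetrahedron, in which the partners of a centred chandelier always form a triangle. If all three were removable, the ordinary triangle rule would apply. This topology thus has no rule of the form~\eqref{eq:general}, and its reduction needs other identities.

The rule itself admits masses, but we have proved completeness only for massless graphs. Identities whose coefficients depend on masses or external invariants, and vector fields of higher degree, remain to be classified. We have not implemented the rule, so we make no claim about running times.

\end{document}
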